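\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\PB}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\tX}{\widetilde{X}}

\title[Goldberg's Exact Sequence via Spanning Trees]
{Goldberg's Exact Sequence for Simplicial Complexes\\ via Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
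Let $X$ be a finite connected simplicial complex. Recording the homotopy class of each strand defines a homomorphism from the pure braid group $\PB_n(X)$ to $\pi_1(X)^n$. Extending a theorem of Goldberg on surfaces, An (2026) determined when its kernel is normally generated by the braids of a contractible subcomplex, when that subcomplex can be chosen so that its braid group embeds, and when the kernel is trivial. We give short proofs of these three classifications. The kernel is computed from a spanning tree of a fine triangulation, and injectivity is checked in the universal cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $n\geq2$ and a finite connected simplicial complex $X$ of positive dimension. Write $F_n(X)\subseteq X^n$ for the space of $n$-tuples of distinct points, and $\PB_n(X)$ for its fundamental group at a base configuration $(x_1^0,\dots,x_n^0)$. Forgetting that strands must not collide gives the \emph{strand map}
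\[
\iota_\ast\colon\PB_n(X)\longrightarrow\prod_{i=1}^n\pi_1(X,x_i^0).
\]

\subsection{Goldberg's theorem and its generalisation}

Goldberg \cite{Goldberg} considered a disc $D$ in a closed surface $X\not\cong S^2,\RP^2$. He showed that $\PB_n(D)$ embeds in $\PB_n(X)$, with normal closure $\ker\iota_\ast$. Braid groups of graphs were later given presentations by Farley--Sabalka \cite{FS} and An--Maciazek \cite{AM}, and those of general complexes were studied by An--Park \cite{AP}. Building on the last of these, An \cite{An} decided for which complexes something can play the part of $D$.

\begin{definition}[\cite{An}]
A \emph{weak witness} is a contractible subcomplex $W$ of a subdivision of $X$ such that $\ker\iota_\ast$ is the normal closure of the image of $\PB_n(W)\to\PB_n(X)$, the base configuration being taken in $W$. It is a \emph{Goldberg witness} if this map is also injective. The complex $X$ is \emph{weakly Goldberg}, respectively \emph{Goldberg}, if it has such a witness, and \emph{Goldberg-trivial} if $\ker\iota_\ast=1$.
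\end{definition}

\begin{assumption}[Standing assumption]\label{ass}
As in \cite{An}, the space $X$ is not an interval, $S^1$, $S^2$ or $\RP^2$.
\end{assumption}

\subsection{Main results}

We reprove the three classifications of \cite[\S1.4]{An}. They involve the \emph{free part} $\sfF_X$, which consists of the edges lying in no triangle and the vertices with disconnected link. The other terms are defined in Section~\ref{ssec:free}.

\begin{theorem}[Weak Goldbergness; Section~\ref{sec:weak}]\label{thm:A}
$X$ is weakly Goldberg if and only if $\sfF_X$ is a forest, that is, if and only if $X$ has a weakly admissible tree.
\end{theorem}

\begin{theorem}[Goldbergness; Section~\ref{sec:strong}]\label{thm:B}
$X$ is Goldberg if and only if it has an admissible tree.
\end{theorem}

\begin{theorem}[Goldberg-triviality; Section~\ref{sec:trivial}]\label{thm:C}
$X$ is Goldberg-trivial if and only if it consists of a thick complex $\Sigma$ with pendant arcs attached at distinct points, where either $\Sigma$ is not a surface or some arc is attached in its interior.
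\end{theorem}

Surjectivity of $\iota_\ast$ comes as a by-product (Remark~\ref{rem:onto}). We do not revisit the separate discussion of $S^2$ and $\RP^2$ in \cite{An}.

\subsection{Techniques and organisation}

The only earlier proof we know is An's. It first resolves $X$ into a simple complex and decomposes $F_n(X)$ as a graph of spaces. The kernel is then found by two nested inductions, and injectivity by Bass--Serre theory and Stallings completions, with the theorems of Goldberg and Birman as local input. None of this is used below.

Two changes account for the saving. First, our witness contains almost the whole $1$-skeleton. Modulo its braids, the relations of $\pi_1(X)^n$ can simply be read off (Proposition~\ref{prop:tree}). Second, we test injectivity in the universal cover, where each thick component meets the witness at most once. The cover is then built from the witness by two kinds of replacement, and each is injective on braids for a direct reason.

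Several ingredients are borrowed. The crossing words, their Heisenberg invariant and the shuffle braid of Section~\ref{sec:cross} come from \cite[\S5.5]{An}. We define them at arbitrary vertices, by means of the second-nearest strand as in \cite{ABGM}, and this removes the need for resolutions. The two steps of Proposition~\ref{prop:structure}, and the idea of making a witness reach the branch locus, follow \cite[\S8.3]{An}. That an arc attached inside a disc undoes twists is due to An--Park \cite{AP}. One-strand generators indexed by the edges outside a spanning tree occur in \cite{FS,AM}, and Goldberg already used the universal cover for surfaces.

Section~\ref{sec:prelim} fixes terminology and Section~\ref{sec:cross} sets up the obstruction. Section~\ref{sec:weak} proves Theorem~\ref{thm:A}. Section~\ref{sec:emb} contains the embedding lemmas, from which Sections~\ref{sec:strong} and~\ref{sec:trivial} derive the other two theorems. No result of \cite{An} is assumed.

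\section{Preliminaries}\label{sec:prelim}

\subsection{Configuration spaces}

Complexes are locally finite and are subdivided as needed, and paths are piecewise linear. Surfaces may have boundary. A \emph{move} is a path of configurations in which one strand travels while the others rest. Since $F_n(Y)$ is open in $Y^n$, every loop is homotopic to a sequence of moves, and small perturbations do not change its class. We use three standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} If a connected complex $Y$ contains a tripod, as $X$ does, then every $F_k(Y)$ is connected: bring the strands to the tripod and sort them using its legs. Base configurations are then immaterial. If $Y$ is also planar, then $\PB_n(Y)\neq1$, because exchanging two strands twice on the tripod makes them wind once round each other in the plane.

\item\label{F2} Say that $Y$ \emph{shrinks into} $A\subseteq Y$ if there is an isotopy of embeddings $h_t\colon Y\to Y$ with $h_0=\mathrm{id}$, $h_t(A)\subseteq A$ and $h_1(Y)\subseteq A$. Then $F_n(A)\to F_n(Y)$ is a homotopy equivalence. In this way one can shorten a pendant arc. One can also absorb into a surface an arc attached at a boundary point, or a collar attached along a boundary arc or circle. These isotopies are supported near the part absorbed.

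\item\label{F3} In a surface, a regular neighbourhood of a finite contractible subcomplex is a disc \cite[Ch.~3]{RS}. In a simply connected surface $B\not\cong S^2$, every compact set has a disc neighbourhood. Indeed, take a neighbourhood $N$ that is a compact connected surface. A null-homotopic simple closed curve bounds a disc \cite[Thm.~1.7]{Epstein}, so each circle of $\partial N$ does. One of these discs contains $N$, for otherwise $B$ would be closed.
\end{enumerate}

\subsection{Free parts and admissible trees}\label{ssec:free}

A \emph{gate} is a pair $p=(v,L)$, where $v$ is a vertex and $L$ is a component of its link. Let $\varepsilon_p$ be the $1$-cochain with value $1$ on the edges directed from $v$ to $L$, and $0$ on the edges not joining $v$ to $L$. It is a cocycle. An embedded circle $C$ \emph{crosses} $p$ if $\varepsilon_p(C)\neq0$, that is, if exactly one edge of $C$ joins $v$ to $L$. An edge is \emph{free} if it lies in no triangle. A circle through a free edge crosses a gate, whereas a null-homotopic circle crosses none.

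Call a connected complex \emph{thick} if all its vertex links are connected and of positive dimension. No finite set disconnects such a complex. Any two of its triangles are joined by a \emph{chain} of triangles, consecutive ones sharing an edge.

The \emph{thick components} $\Sigma$ of $X$ are the closures of the components of $X\setminus\sfF_X$. Splitting each vertex of $\Sigma$ into one copy for each component of its link in $\Sigma$ produces a thick complex $\bS$ and a map $q\colon\bS\to X$. The points of the finite set $J=J(\bS)=q^{-1}(\sfF_X)$ are the \emph{attachments}, and $q$ is an open embedding on $\bS\setminus J$. We identify an attachment with the gate $(v,L)$ from which it arises. It has \emph{type 1} if $\bS$ is a surface and it lies on $\partial\bS$, and \emph{type 2} otherwise. We call $\bS$ \emph{rigid} if it is a surface without attachments of type 2, and \emph{flexible} otherwise.

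\begin{definition}[{\cite[\S2.3]{An}}]
In each $\bS$ choose a tree that contains $J$ and has all its leaves in $J$ (a point if $|J|\leq1$). The union of $\sfF_X$ with the images of these trees is a \emph{scaffold}. A maximal tree $\sfT$ of a scaffold is \emph{weakly admissible} if it contains $\sfF_X$. It is \emph{admissible} if, in addition, whenever $\bS$ has an attachment of type 2, every attachment of $\bS$ is joined in $q^{-1}(\sfT)$ to one of type 2.
\end{definition}

Scaffolds are connected, so weakly admissible trees exist exactly when $\sfF_X$ is a forest.

A \emph{piece} of a subcomplex $Y\subseteq X$ is a component of $q^{-1}(Y)$ in some $\bS$. The next lemma does not require $X$ to be finite.

\begin{lemma}[Branches]\label{lem:branch}
Let $K$ be a piece of a simply connected subcomplex $Y$. Then $q$ embeds $K$, and $Y$ is the union of $K$ and disjoint connected subcomplexes $Y_p$, $p\in K\cap J$, with $Y_p\cap K=\{p\}$. In particular $K$ is a retract of $Y$.
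\end{lemma}

We call $Y_p$ the \emph{branch rooted at} $p$.

\begin{proof}
Let $Y_p$ be the component of $q(p)$ in the subcomplex $Y\setminus q(K\setminus J)$. Suppose $Y_p=Y_{p'}$ with $p\neq p'$. An arc in $K$ from $p$ to $p'$, followed by a path in $Y_p$, gives a loop in $Y$ on which $\varepsilon_p$ equals $1$. This is impossible, so the $Y_p$ are disjoint and $q|_K$ is injective. Since $Y$ is connected, $q(K)$ and the $Y_p$ cover it.
\end{proof}

\section{Crossing words}\label{sec:cross}

Fix a gate $p=(v,L)$ and a loop $\beta$ in $F_n(X)$. Write down $t_i$ whenever strand $i$ leaves $v$ into the cone over $L$, and $t_i^{-1}$ whenever it reaches $v$ from that cone. Only one strand can occupy $v$, so the letters form a word $c_p(\beta)$.

This defines a homomorphism from $\PB_n(X)$ to the free group on $t_1,\dots,t_n$. To see why, let $\rho\colon X\to[0,1]$ be one minus the barycentric coordinate of $v$, and let $m>0$ be the second smallest of $\rho(x_1),\dots,\rho(x_n)$. Map $F_n(X)$ to a wedge of $n$ circles $\R/\Z$ as follows. If some $x_i$ lies in the cone over $L$ and $\rho(x_i)<m$, take the point $\rho(x_i)/m$ of the $i$th circle; otherwise take the wedge point. This map is continuous, and the image of $\beta$ spells $c_p(\beta)$.

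The exponent sum of $t_i$ is the value of $\varepsilon_p$ on strand $i$, so it vanishes when $\beta\in\ker\iota_\ast$. Send $t_1,t_2$ to the generators of the Heisenberg group $\langle a,b\mid[a,b]\text{ central}\rangle$ and the other letters to $1$. For $\beta\in\ker\iota_\ast$ the word $c_p(\beta)$ then becomes $[a,b]^{\mu_p(\beta)}$. The resulting homomorphism
\[
\mu_p\colon\ker\iota_\ast\longrightarrow\Z
\]
is invariant under conjugation by all of $\PB_n(X)$. Consequently:
\begin{equation}\label{eq:principle}
\text{\emph{a linear relation among the $\mu_p$ valid on the braids of a weak witness is valid on $\ker\iota_\ast$.}}\tag{$\ast$}
\end{equation}

\begin{lemma}[Circles]\label{lem:circle}
If an embedded circle $C$ crosses $p$, then $\mu_p\neq0$.
\end{lemma}

\begin{proof}
Since $X\neq C$, strand $i$ can run once round $C$ while the others rest off $C$. Transport this loop to the base configuration, using \ref{F1}, and call it $\beta_i$. Only the $i$th coordinate of $\iota_\ast(\beta_i)$ is non-trivial, so $[\beta_1,\beta_2]\in\ker\iota_\ast$. As $c_p(\beta_i)$ is conjugate to $t_i^{\pm1}$, we get $\mu_p([\beta_1,\beta_2])=\pm1$.
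\end{proof}

The next two lemmas are not needed for Theorem~\ref{thm:A}.

\begin{lemma}[Shuffles]\label{lem:shuffle}
Suppose $\dim L\geq1$. Let $Z\ni v$ be a connected subcomplex with no edge from $v$ to $L$, which is neither a point nor an arc ending at $v$. Then some $\gamma\in\ker\iota_\ast$ with $\mu_p(\gamma)=1$ is supported, up to change of base configuration, in the union of $Z$ and an arbitrarily small neighbourhood of $v$.
\end{lemma}

\begin{proof}
Follow $Z$ from $v$ until it first forks, possibly at $v$ itself. Put strands $1$ and $2$ just beyond the fork, in different directions. Choose three short rays from $v$ in a triangle over $L$, and park the other strands on the third. Move strand $1$ through $v$ to the first ray and strand $2$ to the second. Then bring back strand $1$, and finally strand $2$. Each strand retraces its path, and the crossing word is $t_1t_2t_1^{-1}t_2^{-1}$.
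\end{proof}

A \emph{corridor} in a complex $W$ is an arc whose interior is open in $W$. Each end, with the direction along the arc, is a gate of $W$.

\begin{lemma}[Corridors]\label{lem:corridor}
Let $p,p'$ be the ends of a corridor in a contractible complex $W$. Then $\mu_p=\mu_{p'}$ on $\PB_n(W)$. Both vanish if one end is a free end of $W$.
\end{lemma}

\begin{proof}
List the strands in the interior of the corridor, from $p'$ to $p$, as a word $w=t_{i_1}\cdots t_{i_k}$. A letter recorded at $p$ multiplies $w$ on the right, and a letter recorded at $p'$ multiplies it on the left. After a loop $w$ is unchanged. Hence $c_p$ is conjugate to the word obtained from $c_{p'}$ by inverting each letter, and $[a^{-1},b^{-1}]=[a,b]$ gives the first claim. At a free end each arrival is followed by the departure of the same strand, so the crossing word cancels.
\end{proof}

\section{Characterisation of weak Goldbergness}\label{sec:weak}

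\subsection{The cycle obstruction}

\begin{proposition}\label{prop:cycle}
A weak witness $W$ contains every free edge that lies on an embedded circle. In particular, if $X$ is weakly Goldberg then $\sfF_X$ is a forest.
\end{proposition}

\begin{proof}
Let $[v,w]$ be such an edge and put $p=(v,\{w\})$. If $W$ omitted the edge, $\mu_p$ would vanish on $\PB_n(W)$, contrary to \eqref{eq:principle} and Lemma~\ref{lem:circle}. A circle in $\sfF_X$ would therefore lie in $W$ and be null-homotopic, although it crosses a gate.
\end{proof}

\subsection{Constructing the witness}

Call a triangulation of $X$ \emph{fine} if the base points are vertices, the $1$-skeleton $\Gamma$ contains a tripod, and $\PB_n(\Gamma)\to\PB_n(X)$ is onto.

Every triangulation has a fine subdivision. Indeed, $F_n(X)$ is the complement of a subpolyhedron in the compact polyhedron $X^n$, so $\PB_n(X)$ is generated by finitely many loops. Along these loops the strands stay more than $2\delta$ apart, for some $\delta>0$. Once the mesh is below $\delta$, simplicial approximation pushes all strands into $\Gamma$ without collisions.

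\begin{proposition}\label{prop:tree}
In a fine triangulation, let $\sfT$ be a spanning tree of $\Gamma$ containing all free edges. From the middle of each edge outside $\sfT$ delete an open interval, its \emph{gap}, and let $\sfT^+$ be the tree that remains of $\Gamma$. Then $\sfT^+$ is a weak witness, and so is every contractible subcomplex containing it.
\end{proposition}

\begin{proof}
Let $Q$ be the quotient of $\PB_n(X)$ by the normal closure of the image of $\PB_n(\sfT^+)$. The strand map induces $\bar\iota\colon Q\to\pi_1(X)^n$, where base points are identified along $\sfT^+$. We must show that $\bar\iota$ is injective.

The space $F_n(\sfT^+)$ is connected by \ref{F1}. So any path in $F_n(X)$ with both ends in $F_n(\sfT^+)$ can be closed up there, and has a well-defined class in $Q$. For an oriented edge $e$ outside $\sfT$, let $g_i(e)\in Q$ be the class of the move in which strand $i$ crosses the gap of $e$ while the others rest in $\sfT^+$. It does not depend on where they rest: their positions range over the configurations in $\sfT^+$ minus two leaves, and these form a connected space by \ref{F1}. Put $g_i(e)=1$ for $e\subseteq\sfT$.

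\emph{The $g_i(e)$ generate $Q$.} By fineness, any braid is a sequence of moves in $\Gamma$, which we may take never to stop or turn at the midpoint of an edge. If the gaps are short enough, it is then a product of gap crossings and paths in $F_n(\sfT^+)$. An isotopy of $\Gamma$ stretches short gaps to the given ones.

\emph{If $e_1e_2e_3$ bounds a triangle, then $g_i(e_1)g_i(e_2)g_i(e_3)=1$.} Park the other strands in $\sfT^+$ off the triangle, and contract the loop of strand $i$ across it.

\emph{If $i\neq j$, then $g_i(e)$ commutes with $g_j(f)$.} We may assume that $e$ and $f$ lie outside $\sfT$. If they are different edges, the two crossings have disjoint supports and can be made in either order. If they are the same edge, that edge is not free and so lies in a triangle. The previous relation then writes $g_j(f)$ in terms of the other two sides, and the first case applies.

The triangle relations are those of the edge-path presentation of $\pi_1(X)$. Thus each $g_i$ defines a homomorphism $\pi_1(X)\to Q$. Their images commute and generate $Q$, so they combine to a surjection $g\colon\pi_1(X)^n\to Q$. By construction $\bar\iota\circ g=\mathrm{id}$, and hence $\bar\iota$ is an isomorphism.

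The last assertion follows because the braids of any contractible subcomplex lie in $\ker\iota_\ast$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Necessity is Proposition~\ref{prop:cycle}. If $\sfF_X$ is a forest, extend it to a spanning tree in a fine subdivision and apply Proposition~\ref{prop:tree}.
\end{proof}

\begin{remark}\label{rem:onto}
The elements $g_i(e)$ are defined for any spanning tree, and they map to generators of $\pi_1(X)^n$. Hence $\iota_\ast$ is onto whenever $X$ contains a tripod.
\end{remark}

\section{Embedding lemmas}\label{sec:emb}

\subsection{Pruning and rigid replacement}

\begin{lemma}[Pruning]\label{lem:prune}
Let $Y=Y'\cup Z$ with $Y'\cap Z=\{v\}$, and let $\alpha\subseteq Z$ be an initial segment of an edge at $v$. Then $\PB_n(Y'\cup\alpha)\to\PB_n(Y)$ is injective.
\end{lemma}

\begin{proof}
Since $F_n$ covers the unordered configuration space $B_n$, it suffices to treat $B_n$. Choose a continuous $d\colon Z\to[0,\infty)$ that vanishes only at $v$ and identifies $\alpha$ with an initial interval. Let $Y''$ be $Y'$ with the ray $[0,\infty)$ attached at $v$.

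Define $r\colon B_n(Y)\to B_n(Y'')$ by keeping the points outside $Z$, and replacing the points in $Z$, whose $d$-values are $d_1\leq\dots\leq d_k$, by the points
\[
d_1,\quad d_1+d_2,\quad\dots,\quad d_1+\dots+d_k
\]
of the ray. These are distinct because only $d_1$ can vanish. A point at $v$ stays at $v$ and does not affect the others, so $r$ is continuous.

On $B_n(Y'\cup\alpha)$, the formula $d_j+s(d_1+\dots+d_{j-1})$, $0\leq s\leq1$, is a homotopy from the inclusion into $B_n(Y'')$ to $r$. That inclusion is a homotopy equivalence, as in \ref{F2}. So $B_n(Y'\cup\alpha)\to B_n(Y)$ has a left homotopy inverse.
\end{proof}

\begin{lemma}[Rigid replacement]\label{lem:rigid}
Let $B\not\cong S^2$ be a simply connected surface and $K\subseteq B$ a regular neighbourhood of a finite tree. Let $E$ consist of $B$ and disjoint branches, each attached at one point of $\partial B\setminus K$. Let $R$ be a complex meeting $E$ in finitely many points, all on the tree. Then $\PB_n(R\cup K)\to\PB_n(R\cup E)$ is injective.
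\end{lemma}

\begin{proof}
A null-homotopy has compact image. By \ref{F3} it takes place in the union of $R$, a disc neighbourhood $D\subseteq B$ of $K$, and finitely many branches rooted on $\partial D$. By Lemma~\ref{lem:prune} we may replace these branches by arcs, which we then absorb into $D$. The closure of $D\setminus K$ is an annulus or a union of discs cut off by arcs of $\partial K$, so $D$ in turn shrinks into $K$. These isotopies are supported away from $R$, and \ref{F2} completes the proof.
\end{proof}

\subsection{Pins and flexible replacement}

Say that $K\subseteq Y$ is \emph{pinned in} $Y$ if there are a disc $D\subseteq K$ and an arc in $Y$, the \emph{pin}, that meets $D$ exactly in one endpoint, interior to $D$.

\begin{lemma}\label{lem:pin}
Let $K$ be a finite, simply connected, thick $2$-complex, pinned in $Y$. A loop in $F_n(Y)$ is null-homotopic if each of its strands either stays in $K$ or rests.
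\end{lemma}

\begin{proof}
After shortening the pin we may ignore the strands resting outside $K$. A \emph{twist} is a move in which one strand circles a small disc, inside a triangle of $K$, that encloses exactly one other strand. Twists are null-homotopic. Indeed, carry the small disc along a chain of triangles into $D$, keeping the remaining strands out of the way, until the enclosed strand is at the foot of the pin. Raise that strand along the pin and contract the circle.

Now write the given loop as a sequence of moves with endpoints inside triangles. Since links are connected, we can push the tracks of the strands off the vertices. We can then arrange that tracks of different strands meet only in finitely many transverse double points, interior to triangles and to moves. Subdivide the moves until any two belonging to different strands either are disjoint, or lie in a small disc met by no third strand.

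Interchanging two consecutive moves of different strands now changes the loop at most by a conjugate of a pure two-strand braid in a disc. Such a braid is a power of a twist. So we may reorder the moves to make the strands run through their whole tracks one after another. Each track is null-homotopic in $K$. By van Kampen's theorem it is, in the complement of the resting strands, a product of conjugates of small circles round them. These circles are twists.
\end{proof}

\begin{lemma}[Flexible replacement]\label{lem:flexible}
Let $R\cap E$ be a finite set $V$ of vertices, and let $V\subseteq K\subseteq E$. Suppose that $K$ is a finite, simply connected, thick $2$-complex, pinned in $R\cup K$. Then $\PB_n(R\cup K)\to\PB_n(R\cup E)$ is injective.
\end{lemma}

\begin{proof}
This is a carrier argument. Let $f=(f_1,\dots,f_n)\colon D^2\to F_n(R\cup E)$ have boundary in $F_n(R\cup K)$. After simplicial approximation in a subdivision of small mesh, each $f_i$ is simplicial, and the simplices $f_1(\sigma),\dots,f_n(\sigma)$ are disjoint for every simplex $\sigma$ of $D^2$. For a simplex $s$ of $R\cup E$ and a simplex $\sigma$ of $D^2$, put
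\[
\kappa(s)=\begin{cases}s&\text{if }s\subseteq R,\\ (K\setminus V)\cup(s\cap V)&\text{otherwise,}\end{cases}
\qquad
C(\sigma)=F_n(R\cup K)\cap\prod_{i=1}^n\kappa(f_i(\sigma)).
\]
Then $C(\sigma')\subseteq C(\sigma)$ for $\sigma'\subseteq\sigma$, and $f(\sigma)\subseteq C(\sigma)$ for $\sigma\subseteq\partial D^2$.

If $f_i(\sigma)\subseteq R$, then $\kappa(f_i(\sigma))$ is disjoint from all the other factors. So $C(\sigma)$ is a product of simplices and a space of configurations in $K$, in which each strand may visit all of $K\setminus V$ and certain points of $V$. The latter space is non-empty and path-connected: push the strands off $V$ and then move them one at a time. By Lemma~\ref{lem:pin}, every loop in $C(\sigma)$ is null-homotopic in $F_n(R\cup K)$.

We can therefore extend $f|_{\partial D^2}$ over the $1$-skeleton so that each vertex or edge $\sigma$ goes into $C(\sigma)$. The boundary of each triangle $\sigma$ then goes into $C(\sigma)$, and can be filled in $F_n(R\cup K)$.
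\end{proof}

\section{Characterisation of Goldbergness}\label{sec:strong}

\subsection{Structure of Goldberg witnesses}

\begin{proposition}\label{prop:structure}
Let $W$ be a Goldberg witness, and let $\bS$ be a surface with an attachment of type 2. If an embedded circle crosses an attachment $p=(v,L)$ of $\bS$, then $p$ lies in a piece of $W$ containing an attachment of type 2.
\end{proposition}

\begin{proof}
By \eqref{eq:principle} and Lemma~\ref{lem:circle}, $\mu_p$ does not vanish on $\PB_n(W)$. In particular $W$ is not an arc. Moreover $W$ has an edge from $v$ to $L$ and an edge from $v$ to another link component, since otherwise its crossing words would cancel.

Let $K$ be the piece containing $p$, and suppose that all attachments in $K$ lie on $\partial\bS$. Decompose $W$ by Lemma~\ref{lem:branch}. Let $K^+$ be $K$ together with a short initial arc of each branch that is not a point. The branch $W_p$ is one of these.

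\emph{Step 1: $K^+$ is an arc.} Being a retract of $W$, the piece $K$ is contractible. A small regular neighbourhood of it in $\bS$ is a disc $D$, embedded in $X$, and the short arcs are attached to $\partial D$. Thus $K^+$ is planar. An isotopy of embeddings in $X$ moves $K^+$ into the interior of $D$, and from there through $\bS\setminus J$ into a small disc about an attachment of type 2. That disc is pinned in $X$, so $\PB_n(K^+)\to\PB_n(X)$ is trivial by Lemma~\ref{lem:pin}. This map is also injective, by Lemma~\ref{lem:prune} and the hypothesis on $W$. By \ref{F1} the contractible complex $K^+$ contains no tripod, so it is an arc.

\emph{Step 2: the contradiction.} By Step 1, $K$ is a corridor of $W$ with one end at $p$. By Lemma~\ref{lem:corridor} its other end $p'$ is not a free end of $W$, so $p'$ is an attachment. The same lemma gives $\mu_p=\mu_{p'}$ on $\PB_n(W)$, and hence on $\ker\iota_\ast$ by \eqref{eq:principle}. The branch $W_p$ is not an arc ending at $v$, for then $W_p\cup K$ would be a corridor with a free end and $\mu_{p'}$ would vanish on $\PB_n(W)$. So Lemma~\ref{lem:shuffle}, with $Z=W_p$, gives $\gamma\in\ker\iota_\ast$ with $\mu_p(\gamma)=1$. But $\gamma$ avoids the vertex of $p'$, so $\mu_{p'}(\gamma)=0$.
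\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}: necessity]
Let $W$ be a Goldberg witness. Choose a spanning tree in the $1$-skeleton of each piece of $W$, and let $\sfG$ be the union of their images with $\sfF_X$. An embedded circle in $\sfG$ would lie in $W$, by Proposition~\ref{prop:cycle}, and so cross no gate. It would then lift to a circle in one of the chosen trees. Hence $\sfG$ is a forest. Extend it to a spanning tree $\sfT$ of the $1$-skeleton of $X$.

Suppose that $\bS$ has an attachment of type 2, and let $\sfT'$ be a component of $q^{-1}(\sfT)$ meeting $J$. We claim that $\sfT'$ contains an attachment of type 2. This is clear if $\bS$ is not a surface, or if $\sfT'$ contains every vertex of $\bS$. Otherwise some edge $e$ of $\bS$ has exactly one end in $\sfT'$. The circle formed by $q(e)$ and $\sfT$ does not lift to a circle in $\bS$, so it crosses an attachment belonging to $\sfT'$. Proposition~\ref{prop:structure} joins that attachment to one of type 2 within a piece of $W$, and hence within $\sfT'$.

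Finally, extend each forest $q^{-1}(\sfT)$ to a spanning tree of the $1$-skeleton of $\bS$, and keep the subtree spanned by $J$ (or a point, if $J$ is empty). This defines a scaffold $\Phi$ containing the image of every arc of $q^{-1}(\sfT)$ between attachments. By the claim, any maximal tree of $\Phi$ containing the forest $\sfT\cap\Phi$ is admissible.
\end{proof}

\subsection{From admissible trees to witnesses}\label{ssec:suff}

If $\bS$ is not a surface, then after subdivision it has an edge lying in at least three triangles and disjoint from $J$. Fix one, and call its interior points \emph{special}. If $\bS$ is a surface, its \emph{special} points are its attachments of type 2. In both cases every neighbourhood of a special point in the $2$-skeleton of $X$ contains a disc of $\bS$ together with a pin.

\begin{lemma}\label{lem:arcs}
If $\bS$ is not a surface, its attachments can be joined to special points by pairwise disjoint arcs in $\bS$.
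\end{lemma}

\begin{proof}
Let $k=|J|$. Join each $p\in J$ to special points by $k$ arcs that meet only at $p$, running side by side along a shortest chain of triangles. Subdivide so that all these arcs lie in the $1$-skeleton. A set of fewer than $k$ vertices misses some $p$, and hence one of the arcs from $p$. Now apply Menger's theorem \cite[Thm.~3.3.1]{Diestel}: in a finite graph, two vertex sets are joined by $k$ disjoint paths unless fewer than $k$ vertices meet all paths between them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}: sufficiency]
\emph{Step 1: the witness.} Take an admissible tree. In each $\bS$ that is not a surface, discard its edges and insert the arcs of Lemma~\ref{lem:arcs} instead. The result is a forest containing $\sfF_X$, in which every attachment of a flexible $\bS$ is joined, within $\bS$, to a special point. Pass to a fine subdivision in which every flexible $\bS$ has a special vertex, and extend the forest to a spanning tree $\sfT$.

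Let $W$ be the second derived neighbourhood of $\sfT$ in the $2$-skeleton of $X$. It is contractible and contains a tree $\sfT^+$ as in Proposition~\ref{prop:tree}, so it is a weak witness.

The pieces of $W$ are the derived neighbourhoods of the components of the forests $q^{-1}(\sfT)$. They are contractible $2$-complexes. They are also thick, because at an interior point the link is that of the $2$-skeleton of $\bS$, and at a frontier point it is a one-dimensional cone.

Since $\sfT$ is connected, each component of $q^{-1}(\sfT)$ contains an attachment, unless $J$ is empty, in which case it contains all vertices. So every piece in a flexible $\bS$ contains a special vertex, and is pinned in $W$.

\emph{Step 2: passing to the universal cover.} Identify $W$ with one of its lifts to the universal cover $\tX$, and let $\sfF\subseteq W$ be the corresponding copy of $\sfF_X$. A null-homotopy in $F_n(X)$ of a loop in $F_n(W)$ lifts, strand by strand, to $F_n(\tX)$. It is therefore enough to show that $\PB_n(W)\to\PB_n(\tX)$ is injective.

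Let $K$ be a piece of $W$, and let $B$ be the thick component of $\tX$ containing it. By Lemma~\ref{lem:branch}, applied to $\tX$ itself, $B$ is a simply connected cover of the corresponding $\bS$, and $\tX$ consists of $B$ and branches rooted at its attachments. Since $W$ is connected, so is $W\cap B$, which therefore equals $K$. For the same reason $W$ misses the branches rooted outside $K$.

Let $E_K$ be the union of $B$ and those branches. Then $E_K\cap W=K$. The set $E_K\setminus\sfF$ is connected, and is open and closed in $\tX\setminus\sfF$, so it is a component of $\tX\setminus\sfF$. Every component arises in this way, because $W$ contains an initial segment of every edge at a vertex of $\sfF$. Thus
\[
W=\sfF\cup\bigcup_K K,\qquad \tX=\sfF\cup\bigcup_K E_K,
\]
and $E_K$ meets the rest of the second union exactly in the finite set $K\cap\sfF$.

\emph{Step 3: injectivity.} Replace the finitely many pieces $K$ by the $E_K$, one at a time. If $\bS$ is flexible, the replacement is injective on $\PB_n$ by Lemma~\ref{lem:flexible}. If $\bS$ is rigid, all branches of $B$ are rooted on $\partial B$. Also $B\not\cong S^2$, since otherwise $\bS$ would have no attachments and $X$ would be $S^2$ or $\RP^2$. So the replacement is injective by Lemma~\ref{lem:rigid}. Hence $W$ is a Goldberg witness.
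\end{proof}

\section{Goldberg-trivial complexes}\label{sec:trivial}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\ker\iota_\ast=1$. By Lemma~\ref{lem:circle} no circle crosses a gate. If $X$ were a graph it would then be a tree, and \ref{F1} would give $\ker\iota_\ast=\PB_n(X)\neq1$. So $X$ has a thick component $\Sigma$. At an attachment $(v,L)$, let $Z$ be the union of $v$ and the components of $X\setminus\{v\}$ not containing $L$. As no circle crosses this gate, $Z$ contains all the other link components of $v$. By Lemma~\ref{lem:shuffle}, $Z$ is an arc ending at $v$. Hence $\Sigma=\bS$, and $X$ consists of $\Sigma$ and pendant arcs at distinct points.

It remains to show that a complex of this shape is Goldberg-trivial exactly when $\Sigma$ is flexible. Any scaffold is itself an admissible tree. Section~\ref{ssec:suff} therefore provides a Goldberg witness $W$, made of one piece $K$ and the pendant arcs, and $\ker\iota_\ast=1$ if and only if $\PB_n(W)=1$.

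If $\Sigma$ is rigid, then $W$ is planar and $\PB_n(W)\neq1$ by \ref{F1}.

If $\Sigma$ is flexible, write a loop in $F_n(W)$ as a sequence of moves that never stop at an attachment. At each attachment take a cone neighbourhood in $K$ containing no stopping point, and choose one of its rays. The link in $K$ is connected, so we can reroute the moves to meet the open cone only in that ray. The ray and the pendant arc then form a single pendant arc in the support of the loop. Shortening these arcs pushes the loop into $F_n(K)$, so it is null-homotopic in $F_n(W)$ by Lemma~\ref{lem:pin}.
\end{proof}

\end{document}
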